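\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,mathtools,enumitem}
\usepackage[left=30mm,right=30mm,top=25mm,bottom=25mm]{geometry}
\usepackage{hyperref}
\setlist[enumerate,1]{label=(\alph*),ref=(\alph*)}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{nota}[thm]{Notation}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Bratteli models for amenable group actions]{Periodicity-regulated Bratteli models\\ for actions of amenable groups}
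\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Shimomura proved that every homeomorphism of a compact metrizable zero-dimensional space has a Bratteli--Vershik model in which each tower is either high or contains a periodic orbit whose period is its height.
We prove the corresponding statement for every action of every countable amenable group, with no assumption of freeness or minimality: there is a Bratteli model in which each tower contains a tile that is almost invariant in its own orbit.
The minimal paths form a basic set, and the tail-invariant measures are exactly the invariant measures.
Amenability is necessary.
We also show that one feature of the case of $\Z$ is lost in general.
The lamplighter group has an action for which no Bratteli model recovers the orbits almost everywhere for all invariant measures.
\end{abstract}

\maketitle

\section{Introduction}

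Herman, Putnam and Skau \cite{HPS} represented every essentially minimal homeomorphism of the Cantor set as the Vershik map of an ordered Bratteli diagram.
Medynets \cite{Me} treated all aperiodic homeomorphisms, replacing the single minimal path by a basic set.
Periodic points need separate care, because a tower through a periodic point cannot be higher than the period.
Downarowicz and Karpel \cite{DK} determined which systems have a model whose diagram determines the map.
Shimomura \cite[Theorem 1.1]{S1} proved that, for any $l_1<l_2<\dotsb$, every homeomorphism of a compact metrizable zero-dimensional space has a \emph{periodicity-regulated} model: each tower of level $n$ and height $h\le l_n$ contains a periodic orbit of least period $h$.
He refined the choice of the basic set in \cite{S2}.

For an amenable group, high towers are replaced by towers with F\o lner shapes, and the existence of partitions into such towers is called almost finiteness \cite{Ke}.
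Glasner and Liu \cite{GL} recently proved dynamical comparison for all zero-dimensional actions of amenable groups.
By \cite{KS}, it follows that the free ones are almost finite.
Elek and Tim\'ar \cite{ET2} extended this to minimal principal amenable groupoids with an invariant measure, and obtained Borel F\o lner tilings without any freeness.
These clopen results concern actions whose stabilizers are trivial or vary continuously.
Some restriction is needed for almost finiteness, since it forces essential freeness \cite{GGGKN} and fails even for certain minimal topologically free actions \cite{Jo}.

In this paper we remove all restrictions on the action, by carrying Shimomura's regularity condition over to groups.
A \emph{system} is a compact metrizable zero-dimensional space $X$ with an action of a countable group $G$ by homeomorphisms.
A \emph{tower} $(V,S)$ consists of a non-empty clopen \emph{base} $V$ and a finite \emph{shape} $S\subseteq G$, containing the identity $e$, such that the \emph{floors} $sV$ $(s\in S)$ are pairwise disjoint.
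Its \emph{tiles} are the sets $Sx$ $(x\in V)$.
For finite $K\subseteq G$ and $\ep>0$, a non-empty finite set $T\subseteq X$ is \emph{$(K,\ep)$-invariant} if
\[
 |KT\setminus T|\le\ep|T|.
\]
This count is made in $X$, not in $G$.
A \emph{Bratteli model} is a sequence $(\cC_n)$ of partitions of $X$ into towers, each stacked from the preceding one, whose floors shrink to points (Definition~\ref{def:model}).
It identifies $X$ with the path space of a Bratteli diagram.
A \emph{basic set} is a closed set that contains at most one point of each orbit, and each of whose neighborhoods meets every orbit.

The paper is arranged as follows.
In \S\ref{sec:prelim} we introduce packings and their patterns.
The main work is in \S\ref{sec:main}, where we construct a single regulated decomposition (Theorem~\ref{thm:one}).
In \S\ref{sec:link} we stack such decompositions and obtain our main result.

\begin{thm}\label{thm:main}
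Let $G$ be a countable amenable group and let $X$ be any system for $G$.
Let $K_n\subseteq G$ be finite and let $\ep_n>0$ $(n\ge1)$.
Then $X$ has a Bratteli model $(\cC_n)$ such that
\begin{enumerate}
\item\label{m:reg} for each $n\ge1$, every tower of $\cC_n$ contains a $(K_n,\ep_n)$-invariant tile;
\item\label{m:basic} the minimal paths form a basic set;
\item\label{m:meas} a Borel probability measure on $X$ is tail-invariant if and only if it is $G$-invariant.
\end{enumerate}
Conversely, if \ref{m:reg} can always be achieved for a countable group $G$, then $G$ is amenable.
\end{thm}

Two special cases explain condition \ref{m:reg}.
Let $G=\Z$ act through $f$, and take $K_n=\{1\}$ and $\ep_n=1/(l_n+1)$.
A tile $\{x,fx,\dots,f^{h-1}x\}$ is $(K_n,\ep_n)$-invariant exactly when $h>l_n$ or $f^hx=x$.
So, for towers whose shapes are intervals, \ref{m:reg} is precisely Shimomura's condition.
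(For $\Z$ his theorem also provides interval shapes. We do not prescribe the shapes.)
If the action is free, a tile is invariant exactly when its shape is, and \ref{m:reg} gives almost finiteness.
In general one cannot ask that \emph{all} tiles be invariant, as is seen near the fixed point of $\Z\cup\{\infty\}$.

The difficulty is that a tile may owe its invariance to the stabilizer of $x$, and lose it at points arbitrarily near $x$.
The greedy Ornstein--Weiss construction of clopen towers is then unavailable.
Instead we build one packing for each invariant measure, and join these packings along clopen cuts that are small for all invariant measures at once.
The cuts come from submodularity, which requires no freeness.

In Shimomura's models, the tail class of almost every point is its whole orbit, for every invariant probability measure (Remark~\ref{rem:Z}).
It is natural to hope that \ref{m:meas} can be strengthened in this way.
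In \S\ref{sec:lamp} we show that it cannot, even if \ref{m:reg} and \ref{m:basic} are given up.

\begin{thm}\label{thm:lamp}
The lamplighter group $(\Z/2\Z)\wr\Z$ has a system $X$ with the following property.
For every Bratteli model of $X$, some invariant probability measure gives positive mass to the set of points whose tail class is smaller than their orbit.
\end{thm}

\section{Preliminaries}\label{sec:prelim}

Unless stated otherwise, $G$ is a countable amenable group and $X$ is a system.

\begin{defn}
A \emph{marked tile} is a pair $(S,x)$, where $S\subseteq G$ is finite, $e\in S$, $x\in X$, and $s\mapsto sx$ is injective on $S$.
We call $x$ its \emph{root}, and often speak of it simply as the tile $Sx$.
A \emph{packing} is a set $\cC$ of pairwise disjoint marked tiles such that only finitely many shapes occur and the roots of each shape form a clopen set.
We write $[\cC]$ for the union of its tiles and $R(\cC):=X\setminus[\cC]$ for its \emph{remainder}.
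Both sets are clopen.
A packing with empty remainder is a \emph{decomposition}.
\end{defn}

\begin{nota}
Let $D(\cC)$ be the union of $\{e\}$ and the sets $SS^{-1}$, over the shapes $S$ of $\cC$.
The tile of $\cC$ through a point $y$ lies in $D(\cC)y$.
For packings $\cA$ and $\cN$, the packing $\cA*\cN$ consists of $\cN$ and those tiles of $\cA$ that miss $[\cN]$.
Thus
\begin{equation}\label{eq:insert}
 R(\cA*\cN)\subseteq R(\cA)\cup D(\cA)[\cN].
\end{equation}
\end{nota}

\begin{defn}
Let $\cP$ be a finite clopen partition of $X$.
The \emph{pattern} of $(S,x)$ is the shape $S$ together with the map sending $s\in S$ to the member of $\cP$ that contains $sx$.
A packing is \emph{$(\cP,K,\ep)$-regulated} if every pattern that occurs in it occurs on one of its $(K,\ep)$-invariant tiles.
\end{defn}

Grouping the tiles of a regulated packing by pattern gives disjoint towers.
Each of them contains an invariant tile, and each floor lies in a member of $\cP$.

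\begin{rem}
Let $C_1,\dots,C_q$ be compact sets and let $S_1,\dots,S_q$ be shapes such that the sets $sC_i$ $(s\in S_i,\ i\le q)$ are pairwise disjoint.
Suppose that the pattern of $(S_i,x)$ is constant for $x\in C_i$.
For all sufficiently small clopen $V_i\supseteq C_i$, the marked tiles $(S_i,x)$ $(x\in V_i)$ form a packing with no new patterns.
We call it a \emph{thickening}.
\end{rem}

The next lemma is a version of the F\o lner principle of Elek and Tim\'ar \cite[Proposition 4.1]{ET1}.

\begin{lem}\label{lem:hull}
For finite $K\subseteq G$ and $\delta>0$ there is a finite set $E\ni e$ with the following property.
For every non-empty finite $J\subseteq X$ there is a $(K,\delta)$-invariant set $H$ with $J\subseteq H\subseteq EJ$.
\end{lem}

\begin{proof}
We may assume $e\in K$.
Choose $n$ with $(1+\delta)^n\ge4|K|/\delta$, and a non-empty finite $F\subseteq G$ with $\sum_{k\in K}|kF\setminus F|\le\delta|F|/4$.
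Put $E:=K^n\cup FK^n$.
If some $K^iJ$ with $i<n$ is $(K,\delta)$-invariant, we are done.
Otherwise $J':=K^nJ$ satisfies $|K||J|\le\delta|J'|/4$.

Let $w(y):=|\{g\in F\mid g^{-1}y\in J'\}|$ and $H_t:=\{w\ge t\}\subseteq FJ'$ for $1\le t\le|F|$.
Then $\sum_t|H_t|=|F||J'|$, and
\[
 \sum_t|kH_t\setminus H_t|=\sum_y\bigl(w(k^{-1}y)-w(y)\bigr)^+\le|kF\setminus F||J'|.
\]
Hence some $t$ satisfies $|H_t|-\frac2\delta|KH_t\setminus H_t|\ge|J'|/2$.
For $H:=H_t\cup J$ we get $|KH\setminus H|\le\delta|H_t|/2+\delta|J'|/4\le\delta|H|$.
\end{proof}

\section{Tower decompositions regulated by periodicity}\label{sec:main}

We first prepare two tools.
One joins packings, and the other absorbs a small remainder.
Both must work for invariant measures of infinite total mass.

\subsection{Clopen cuts and invariant measures}

The following proof uses the classical submodularity of cut functions and its convex extension \cite{Lo}.

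\begin{lem}\label{lem:cut}
Let $L\subseteq X$ be clopen, and let $u:X\to\R$ be locally constant and zero outside $L$.
Let $D\subseteq G$ be finite and symmetric with $e\in D$, and let $\eta>0$.
For a clopen set $A$ and an invariant Borel measure $\mu$ with $\mu(L)<\infty$, put
\[
 \Phi_\mu(A):=\int_Au\,d\mu+\sum_{d\in D}\mu\{y\in L\cap d^{-1}L\mid \one_A(y)\ne\one_A(dy)\}.
\]
There is a clopen set $A\subseteq G\cdot\{u<0\}$ such that, for all these $\mu$,
\[
 \Phi_\mu(A)\le\min\Bigl\{0,\int u\,d\mu\Bigr\}+\eta\mu(L).
\]
\end{lem}

\begin{proof}
Let $\ell_d$ be the indicator of $L\cap d^{-1}L$.
For $x\in X$ and finitely supported $v:G\to[0,\infty)$, define
\begin{equation}\label{eq:cost}
 c_x(v):=\sum_{g\in G}\Bigl(u(gx)v(g)+\sum_{d\in D}\ell_d(gx)\,|v(dg)-v(g)|\Bigr).
\end{equation}
Write $c_x(P):=c_x(\one_P)$ for finite $P\subseteq G$.
The functional $c_x$ is subadditive and positively homogeneous.
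A term-by-term check gives
\begin{gather*}
 c_x(P\cup Q)+c_x(P\cap Q)\le c_x(P)+c_x(Q),\\
 c_x(v)=\int_0^\infty c_x(\{v>t\})\,dt,\qquad c_{hx}(P)=c_x(Ph).
\end{gather*}

Choose a non-empty finite $F\subseteq G$ with $\sum_{d\in D}|dF\mathbin{\triangle}F|\le\eta|F|$.
List the subsets of $F$, starting with $\emptyset$, and let $P_x$ be the first one that minimizes $c_x$.
The map $x\mapsto P_x$ is locally constant, and $P_x=\emptyset$ if $u\ge0$ on the orbit of $x$.
Therefore
\[
 A:=\{gx\mid x\in X,\ g\in P_x\}
\]
is clopen and lies in $G\cdot\{u<0\}$.
Note that $\{g\mid gx\in A\}=\bigcup_{h\in G}P_{hx}h$.

The set $P_{hx}h$ minimizes $c_x$ among the subsets of $Fh$.
So, for every finite $Q\subseteq G$,
\begin{equation}\label{eq:mono}
 c_x(Q\cup P_{hx}h)\le c_x(Q)+c_x(P_{hx}h)-c_x(Q\cap P_{hx}h)\le c_x(Q).
\end{equation}
Let $\Lambda\subseteq G$ be finite and put $U_x:=\bigcup_{h\in\Lambda}P_{hx}h$.
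Repeated use of \eqref{eq:mono} shows that $c_x(U_x)\le c_x(Q)$ for all $Q\subseteq U_x$.
The function $v:=|F|^{-1}\sum_{h\in\Lambda}\one_{P_{hx}h}$ has values in $[0,1]$ and vanishes outside $U_x$.
Consequently
\[
 c_x(U_x)\le\int_0^1c_x(\{v>t\})\,dt=c_x(v)\le\frac1{|F|}\sum_{h\in\Lambda}c_{hx}(P_{hx}).
\]
We have $c_x(P_x)\le\min\{0,c_x(F)\}$ and $\int c_x(F)\,d\mu(x)\le|F|\bigl(\int u\,d\mu+\eta\mu(L)\bigr)$.
By the invariance of $\mu$,
\begin{equation}\label{eq:avg}
 \frac1{|\Lambda|}\int c_x(U_x)\,d\mu(x)\le\min\Bigl\{0,\int u\,d\mu\Bigr\}+\eta\mu(L).
\end{equation}

Consider the term of \eqref{eq:cost} with index $g$, for $v=\one_{U_x}$.
If $F^{-1}Dg\subseteq\Lambda$, then $\one_{U_x}(dg)=\one_A(dgx)$ for all $d\in D$, and the term has integral $\Phi_\mu(A)$.
If $g\notin DF\Lambda$, the term is zero.
In all cases its integral is at most $(\|u\|_\infty+|D|)\mu(L)$ in absolute value.
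As $\Lambda$ runs through a left F\o lner sequence, the left side of \eqref{eq:avg} thus tends to $\Phi_\mu(A)$.
\end{proof}

\subsection{Comparison on an open invariant set}

The comparison theorem of \cite{GL} requires the target set to meet every orbit.
We need a version without this requirement, and can afford to lose a constant factor.

Call a map between compact open subsets of $X\times\N$ \emph{admissible} if it is locally of the form $(x,i)\mapsto(gx,j)$.
The classes $[A]$ of such subsets modulo admissible bijections form the \emph{type semigroup}.
Addition is disjoint union, and $[A]\le[B]$ means that there is an admissible injection $A\to B$.

A \emph{graph} consists of compact open sets of vertices and of edges in $X\times\N$, with two admissible maps $\partial_0,\partial_1$ from edges to vertices.
Each edge has two \emph{ends}, attached by these maps.
Loops and multiple edges are allowed, and the degree of a vertex is the number of ends attached to it.
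The degree is locally constant, and the ends at a vertex can be numbered in a locally constant way.
Hence splitting vertices or joining edges according to this numbering again gives a graph.
An \emph{orientation} is a locally constant choice of one end of each edge as its \emph{tail}.

The next lemma is a graph form of the implication $3a\le2b\Rightarrow a\le b$ of Glasner and Liu \cite[Theorem B]{GL}.
We include a proof because we need each vertex to be matched to one of its own edges.
The scheduling of augmenting paths follows Elek and Lippner \cite{EL}.

\begin{lem}\label{lem:sink}
Every graph has an orientation in which each vertex of degree at least three has an outgoing edge.
\end{lem}

\begin{proof}
By moving surplus ends to new vertices of degree one, we may assume that all degrees are one or three.
A \emph{sink} is a vertex of degree three with no outgoing edge.
Label each edge $\alpha$, in a locally constant way, by some $\gamma(\alpha)\in G$ that carries the $X$-coordinate of $\partial_0\alpha$ to that of $\partial_1\alpha$.
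Choose a finite $F\subseteq G$ such that more than $3|F|/4$ of its elements $g$ satisfy $\gamma^{\pm1}g\in F$ for all labels $\gamma$.
Suppose that the vertices lie in $X\times\{1,\dots,N\}$, and put $r:=N|F|$.
Call a vertex \emph{tree-like} if distinct non-backtracking walks of length at most $r$ from it have distinct endpoints.

We first find an orientation with no tree-like sink.
For $z\in X$, let $\Gamma_z$ be the finite graph whose vertices are the pairs $(g,i)$ such that $g\in F$ and $(gz,i)$ is a vertex.
For each edge $\alpha$ from $(gz,i)$ to $(\gamma(\alpha)gz,j)$ with $g,\gamma(\alpha)g\in F$, it has an edge from $(g,i)$ to $(\gamma(\alpha)g,j)$, called a \emph{lift} of $\alpha$.
The graph $\Gamma_z$ has at most $r$ vertices and is locally constant in $z$.
Orient it, also in a locally constant way, so that each component which is a tree is directed away from one of its vertices.
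The projection $(g,i)\mapsto(gz,i)$ is injective on the ends at each vertex.
So every component containing a lift of a tree-like vertex is a tree.

As $z$ varies, each vertex has $|F|$ lifts and each edge has at most $|F|$ lifts.
For an end $\xi$ of an edge $\alpha$, let $w(\xi)$ be the number of lifts of $\alpha$ whose tail lies over $\xi$.
The two values of $w$ on an edge add up to at most $|F|$.
Thus there is an orientation in which $\xi$ is a tail whenever $w(\xi)>|F|/2$.
Let $v$ be tree-like of degree three.
More than $3|F|/4$ of its lifts have degree three, and each of these has at least two outgoing edges.
The values of $w$ at the three ends at $v$ therefore add up to more than $3|F|/2$, and $v$ is not a sink.

Next we remove the other sinks.
Call a vertex \emph{spare} if it has degree one or has at least two outgoing edges.
A directed path without repeated vertices from a spare vertex to a sink is \emph{augmenting}.
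Reversing it removes one sink and creates none.
Suppose that, in some orientation, no augmenting path of length at most $r$ ends at the sink $v$.
By induction on the length, every non-backtracking walk of length at most $r$ from $v$ runs against the orientation, and each vertex after the first has degree three and exactly one outgoing edge.
Such a walk is recovered from its endpoint by following outgoing edges, so $v$ is tree-like.
Hence, as long as we only reverse augmenting paths in the orientation constructed above, every sink is the end of an augmenting path of length at most $r$.

Such a path persists on a neighborhood of its sink.
By compactness, we can divide the sinks into finitely many clopen classes and choose such a path $\pi(v)$ for every sink $v$, so that on each class the paths are given by admissible maps and are pairwise disjoint.
In one \emph{round} we make this choice, go through the classes in turn, and reverse each $\pi(v)$ that is still augmenting.
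For every sink $v$, either $\pi(v)$ or a path meeting it is reversed.
So each round removes a sink within distance $2r$ of $v$.
Balls of radius $2r$ have bounded size, and therefore no sink is left after finitely many rounds.
\end{proof}

The passage to degree splitting by joining edges is taken from distributed computing \cite{GHKMSU}.

\begin{lem}\label{lem:halve}
In the type semigroup, $(2m+4)a\le2b$ implies $ma\le b$ for every $m\ge1$.
\end{lem}

\begin{proof}
We claim that every graph has an orientation in which each vertex of degree $d$ has at least $(d-5)/2$ outgoing edges.
We use induction on the maximal degree $\Delta$, the case $\Delta\le5$ being trivial.
Split each vertex $v$ of degree $\Delta\ge6$ into two vertices of degree at least three, and apply Lemma~\ref{lem:sink}.
This assigns to $v$ two outgoing edges, and no edge is assigned twice.
In the original graph, replace these two edges by one edge joining their heads.
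The degree of each such $v$ drops by two, and the other degrees do not change.
Orient the new graph by induction, and orient each replaced pair as a directed path through $v$ in the direction of the new edge.
Then $v$ gains one outgoing edge, which proves the claim.

Now let $a=[A]$ and $b=[B]$, and take an admissible injection from $2m+4$ copies of $A$ into two copies of $B$.
Regard $B$ as a set of edges and its two copies as their ends.
Attach each end in the image to the corresponding point of $A$, and every other end to a new vertex.
The vertices in $A$ have degree $2m+4$, so each has at least $m$ outgoing edges in a suitable orientation.
This gives $ma\le b$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $A,B\subseteq X$ be clopen with $A\subseteq GB$.
Suppose that $5\mu(A)<\mu(B)$ for every invariant Borel measure $\mu$ on $GB$ with $0<\mu(B)<\infty$.
Then $[A]\le[B]$.
\end{prop}

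\begin{proof}
We use the following form of Tarski's theorem \cite[Proposition 2.1]{OPR}.
Let $x,y$ be elements of a positively ordered abelian semigroup, with $x\le my$ for some $m$.
If $f(x)<1$ for every additive order-preserving map $f$ into $[0,\infty]$ with $f(y)=1$, then $(k+1)x\le ky$ for all large $k$.

Apply this to $x=5[A]$ and $y=[B]$, identifying types that dominate each other.
Compactness gives $x\le my$ for some $m$.
Any such $f$ is finite, additive and invariant on the compact open subsets of $GB$, so it defines an invariant Borel measure there.
We obtain $(5\cdot2^j-4)[A]\le2^j[B]$ for some $j$.
Since $5\cdot2^j-4=2(5\cdot2^{j-1}-4)+4$, Lemma~\ref{lem:halve} lowers $j$ by one.
At $j=0$ we have $[A]\le[B]$.
\end{proof}

\subsection{Main theorem for tower decompositions}

\begin{thm}\label{thm:one}
For every finite clopen partition $\cP$ of $X$, every finite $K\subseteq G$ and every $\ep>0$, there is a $(\cP,K,\ep)$-regulated decomposition of $X$.
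\end{thm}

We may assume that $e\in K=K^{-1}$ and $\ep\le1$.
Passing to a subgroup, we may also assume that $K$ generates $G$.
For the rest of this section, `regulated' and `pattern' refer to these data, and
\[
 \kappa:=|K|,\qquad \theta:=\frac{\ep}{120\kappa},\qquad \delta:=\frac{\ep\theta}{2\kappa}.
\]
A tower is \emph{stable} if all of its tiles are $(K,\delta)$-invariant.
We deduce the theorem from the next proposition, whose proof occupies the end of this subsection.

\begin{prop}\label{prop:ext}
Let $Z\subseteq Y\subseteq X$ be closed invariant sets.
Suppose that every orbit in $Y\setminus Z$ meets a stable tower of the system $Y$ that is contained in $Y\setminus Z$.
If $Z$ has a regulated decomposition, then so does $Y$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:one}]
Take $E$ from Lemma~\ref{lem:hull} for $(K,\delta)$, and put $F:=KE$.
The sets
\[
 X_j:=\{x\in X\mid |Fgx|\le j\text{ for all }g\in G\}
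\]
are closed and invariant, with $X_0=\emptyset$ and $X_{|F|}=X$.
An orbit in $X_j\setminus X_{j-1}$ contains a point $x$ with $|Fx|=j$.
Choose a $(K,\delta)$-invariant marked tile $(S,x)$ with $S\subseteq E$.
Let $y\in X_j$ be close to $x$.
For $g,h\in F$, the inequality $gx\ne hx$ implies $gy\ne hy$.
Since $|Fy|\le j$, the converse holds as well.
Hence $Sy$ is $(K,\delta)$-invariant.
A small clopen neighborhood of $x$ in $X_j$ is therefore the base of a stable tower in $X_j\setminus X_{j-1}$.
The theorem follows from Proposition~\ref{prop:ext} by induction on $j$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:ext}]
All packings in this proof are packings of $Y$.

\smallskip
\emph{Step 1: the starting packing.}
Thicken the given decomposition of $Z$ to a packing $\cQ_0$.
Its remainder is a compact subset of $Y\setminus Z$.
So there are finitely many stable towers in $Y\setminus Z$ whose union meets the orbit of every point of $R(\cQ_0)$.
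Go through these towers in turn, keeping the tiles that miss all tiles kept before.
We obtain a packing $\cW_0$ by $(K,\delta)$-invariant tiles with $R(\cQ_0)\subseteq G[\cW_0]$.
Put
\[
 \cQ:=\cQ_0*\cW_0,\qquad R:=R(\cQ).
\]
A tile of $\cW_0$ with fewer than $1/\delta$ points satisfies $KT=T$, so it is a whole orbit.
Let $\cW$ consist of the other tiles of $\cW_0$, and put $W:=[\cW]$ and $\Omega:=GW$.
Then $\Omega$ is open and disjoint from $Z$, and $R\subseteq\Omega$ by \eqref{eq:insert}.
Every tile of $\cQ$ is itself $(K,\ep)$-invariant, or has the pattern of a $(K,\ep)$-invariant tile of $\cQ$ lying in $Z$.
We are done if $R=\emptyset$, so assume otherwise.

A \emph{modification} is a packing that contains $\cW$ and coincides with $\cQ$ on $Y\setminus\Omega$.
Its remainder is a compact open subset of $\Omega$.
If $\cA$ is a modification and $[\cN]\subseteq\Omega\setminus W$, then $\cA*\cN$ is a modification.

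Let $M$ be the set of invariant Borel measures $\mu$ on $\Omega$ with $\mu(W)=1$; it may be empty.
A compact subset of $\Omega$ is covered by finitely many translates of $W$, so its measure is bounded on $M$.
Hence $M$ is compact for pointwise convergence on compact open sets.
Call an orbit $O\subseteq\Omega$ \emph{thin} if $O\cap W$ is finite, and \emph{thick} otherwise.
A thin orbit meets each compact subset of $\Omega$ in a finite set, so it is closed and discrete in $\Omega$.
If $x$ lies in a thick orbit, then for each $N$ some neighborhood $V$ of $x$ has $N$ disjoint translates in $W$.
Thus
\begin{equation}\label{eq:thick}
 \sup_{\mu\in M}\mu(V)\to0\quad\text{as $V$ shrinks to a point of a thick orbit.}
\end{equation}
In particular, thick orbits are null for all $\mu\in M$.

\smallskip
\emph{Step 2: new tiles.}
Call the tiles of $\cQ$ and the one-point subsets of $R$ \emph{blocks}, and put $D:=K\cup D(\cQ)$.
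Apply Lemma~\ref{lem:hull} to $(D^2,\delta)$, and enlarge each resulting set $H_0$ to the union $H$ of the blocks that meet it.
Then $H\subseteq DH_0$ and $KH\setminus H\subseteq D^2H_0\setminus H_0$.
So there is a finite $E\subseteq G$ such that every non-empty finite subset $J\subseteq R$ of a single orbit has a $(K,\delta)$-invariant union of blocks $H(J)$ with $J\subseteq H(J)\subseteq EJ$.
Put $T(J):=H(J)\setminus W$.
This is a union of blocks that contains $J$, and we regard it as a marked tile rooted in $J$.
We fix these choices once and for all in a Borel way, using a Borel linear order on $Y$ and an enumeration of the finite subsets of $G$.

Write $H=H(J)$ and $T=T(J)$.
For a tile $T'\subseteq H$ of $\cW$, the set $KT\cap T'$ lies in $K(KT'\setminus T')$, which has at most $\kappa\delta|T'|$ points.
Therefore
\[
 |KT\setminus T|\le\delta|H|+\kappa\delta|H|\le\ep\theta|H|.
\]
Call $J$ \emph{usable} if $|T|\ge\theta|H|$.
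In that case $T(J)$ is $(K,\ep)$-invariant.
If $J$ is not usable, then $|H\cap W|\ge|H|/2$, and
\begin{equation}\label{eq:unusable}
 |J|\le2\theta\,|H(J)\cap W|.
\end{equation}
We say that a pattern is \emph{available} if one of the following holds.
\begin{enumerate}[label=(\Alph*),ref=(\Alph*)]
\item\label{av:thin} It is the pattern of $T(O\cap R)$ for a thin orbit $O$ such that $O\cap R$ is non-empty and usable.
\item\label{av:thick} In infinitely many thick orbits, it is the pattern of a $(K,\ep)$-invariant marked tile disjoint from $W$.
\end{enumerate}

\smallskip
\emph{Step 3: one measure.}
We claim that for each $\mu\in M$ there is a modification $\cA$ with $\mu(R(\cA))<3\theta$ such that every tile of $\cA\setminus\cQ$ has an available pattern.

By the theorem of Ornstein and Weiss \cite{OW,CFW}, off an invariant $\mu$-null set the orbit relation on $R$ is an increasing union of Borel equivalence relations $\sim_n$ with finite classes.
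We discard that null set.
We may assume that $O\cap R$ is a single class of every $\sim_n$ whenever $O$ is thin and meets $R$.
Let $R_n$ be the set of $x\in R$ that are $\sim_n$-equivalent to all points of $R\cap E^{-1}Ex$.
Choose $n$ with $\mu(R\setminus R_n)<\theta$, and let $J$ run through the classes of $\sim_n$ restricted to $R_n$.
The sets $EJ$ are pairwise disjoint, and hence so are the sets $H(J)$.
By \eqref{eq:unusable} and the invariance of $\mu$, the classes that are not usable have total measure at most $2\theta$.
So the tiles $T(J)$ with $J$ usable cover $R$ up to measure less than $3\theta$.

Their roots form a Borel subset of $R$, and there are only countably many patterns.
By inner regularity, we can find finitely many compact sets $C_i$ of roots, each of positive measure and with a single pattern of shape $S_i$, such that $\mu(R\setminus\bigcup_iS_iC_i)<3\theta$.
If $C_i$ meets a thin orbit, its pattern satisfies \ref{av:thin}.
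Otherwise $C_i$ meets infinitely many thick orbits, because these are null, and its pattern satisfies \ref{av:thick}.

Let $\cN$ be a thickening inside $\Omega\setminus W$, with bases $V_i\supseteq C_i$, and put $\cA:=\cQ*\cN$.
A tile of $\cQ$ that meets $S_iC_i$ is contained in $S_iC_i$.
Therefore
\[
 R(\cA)\subseteq\Bigl(R\setminus\bigcup_iS_iC_i\Bigr)\cup\bigcup_iDS_i(V_i\setminus C_i).
\]
The claim follows on taking the $V_i$ small.

\smallskip
\emph{Step 4: joining two modifications.}
Let $\cA,\cB$ be modifications and let $\eta>0$.
We claim that there is a modification $\cC\subseteq\cA\cup\cB$ that coincides with $\cA$ on every orbit missing $R(\cA)$, and satisfies
\begin{equation}\label{eq:join}
 \mu(R(\cC))\le\min\{\mu(R(\cA)),\mu(R(\cB))\}+\eta\qquad(\mu\in M).
\end{equation}

The set $L:=R(\cA\cap\cB)$ is a compact open subset of $\Omega$.
It contains both remainders and every tile that belongs to just one of $\cA,\cB$.
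Apply Lemma~\ref{lem:cut} in $Y$ to $L$, the function $u:=\one_{R(\cB)}-\one_{R(\cA)}$ and the set $D(\cA)\cup D(\cB)$, with an error constant $\eta'$ such that $\eta'\mu(L)\le\eta$ on $M$.
We obtain a clopen set $A\subseteq G\cdot R(\cA)$.
Let $\cC$ consist of $\cA\cap\cB$, the tiles of $\cA$ contained in $L\setminus A$, and the tiles of $\cB$ contained in $L\cap A$.
On an orbit missing $R(\cA)$, it coincides with $\cA$.

A point $y\in R(\cC)$ lies in $R(\cA)\setminus A$, or in $R(\cB)\cap A$, or in a tile of $\cA\cup\cB$ within $L$ that meets both $A$ and its complement.
In the last case $y$ is counted in the sum defining $\Phi_\mu(A)$.
Hence $\mu(R(\cC))\le\mu(R(\cA))+\Phi_\mu(A)$, which gives \eqref{eq:join}.

\smallskip
\emph{Step 5: all measures.}
By Step 3 and compactness, there are finitely many modifications as in Step 3 such that each $\mu\in M$ gives mass less than $3\theta$ to one of their remainders.
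Joining them one after another, we obtain a modification $\cB$ with $\mu(R(\cB))<4\theta$ for all $\mu\in M$.
(If $M=\emptyset$, take $\cB=\cQ$.)
Let $\Pi$ be the finite set of patterns of the tiles of $\cB\setminus\cQ$.
All of them are available.
We now arrange that each of them occurs on an invariant tile.

For each pattern in $\Pi$ of type \ref{av:thin}, choose a corresponding thin orbit $O_i$.
Different patterns give different orbits.
Thicken the tiles $T(O_i\cap R)$ to a packing $\cN$ in $\Omega\setminus W$ that has no other tile in $\bigcup_iO_i$.
This is possible because $\bigcup_iO_i$ is closed and discrete in $\Omega$.
The tile $T(O_i\cap R)$ is a union of blocks and contains $O_i\cap R$.
So the remainder of $\cA:=\cQ*\cN$ misses every $O_i$.
Join $\cA$ and $\cB$ by Step 4 with $\eta=\theta$.
The resulting modification $\cB'$ contains all the tiles $T(O_i\cap R)$, and $\mu(R(\cB'))<5\theta$ on $M$.

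For the other patterns in $\Pi$, choose tiles as in \ref{av:thick}, in pairwise different thick orbits.
Thicken them to a packing $\cN'$ in $\Omega\setminus(W\cup\bigcup_iO_i)$, and put $\cC:=\cB'*\cN'$.
By \eqref{eq:insert} and \eqref{eq:thick}, a small enough thickening gives
\[
 \mu(R(\cC))<6\theta\qquad(\mu\in M).
\]
Every tile of $\cC\setminus\cQ$ has its pattern in $\Pi$, and every pattern in $\Pi$ occurs on a $(K,\ep)$-invariant tile of $\cC\setminus\cW$.

\smallskip
\emph{Step 6: absorbing the remainder.}
This last step is modeled on the free case \cite{DHZ,KS}.
For each shape $S$ of $\cW$ we have $|S|\ge1/\delta\ge2\kappa/\ep$.
Select $\lfloor\ep|S|/(2\kappa)\rfloor\ge\ep|S|/(4\kappa)$ floors of the corresponding tower, and let $W'$ be the union of all selected floors.
Then $GW'=\Omega$, and
\[
 \mu(W')\ge\frac{\ep}{4\kappa}=30\theta>5\mu(R(\cC))\qquad(\mu\in M).
\]
By Proposition~\ref{prop:compare}, there is an admissible injection $R(\cC)\to W'$.
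Add each point of $R(\cC)$ to the tile of $\cW$ that contains its image.
The enlarged shapes are locally constant, so we obtain a decomposition of $Y$.
If $T\in\cW$ is enlarged to $T^+$, then
\[
 |KT^+\setminus T^+|\le\delta|T|+\kappa\cdot\frac{\ep|T|}{2\kappa}\le\ep|T^+|.
\]
So all these tiles are $(K,\ep)$-invariant.
The other tiles are those of $\cC\setminus\cW$.
By Steps 1 and 5, each of their patterns occurs on a $(K,\ep)$-invariant tile of $\cC\setminus\cW$.
The decomposition is therefore regulated.
\end{proof}

\section{Link to Bratteli diagrams}\label{sec:link}

\subsection{The Bratteli models}

\begin{defn}\label{def:model}
A \emph{Bratteli model} of $X$ is a sequence $(\cC_n)_{n\ge0}$ of finite partitions of $X$ into towers, with $\cC_0=\{(X,\{e\})\}$, such that
\begin{enumerate}[label=(\roman*)]
\item for $n\ge1$ and each tower $(V,S)$ of $\cC_n$, there are towers $(V_j,S_j)$ of $\cC_{n-1}$, not necessarily distinct, and elements $g_j\in G$ with
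\[
 S=\bigsqcup_jS_jg_j,\qquad g_jV\subseteq V_j,\qquad g_1=e;
\]
\item the largest diameter of a floor of $\cC_n$ tends to zero.
\end{enumerate}
\end{defn}

The associated ordered Bratteli diagram has the towers of $\cC_n$ as its vertices of level $n$.
Each index $j$ gives an edge from $(V_j,S_j)$ to $(V,S)$, labeled $g_j$, and these edges are ordered by $j$.
A path from level $0$ to $(V,S)$ with labels $h_1,\dots,h_n$ corresponds to the floor $h_1\dotsm h_nV$.
By (ii), this identifies the space of infinite paths with $X$.
Two paths are tail equivalent exactly when the two points lie in a common tile at some level.
Thus each tail class lies in an orbit.
If $B_n$ is the union of the bases of $\cC_n$, then the set of minimal paths is $\bigcap_nB_n$.
A probability measure is \emph{tail-invariant} if, in each tower, it gives all floors the same mass.
For $G=\Z$ and shapes $\{0,\dots,h-1\}$, ordering the edges by their labels gives the usual Bratteli--Vershik model.

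\subsection{Construction of the model}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume that $K_n$ increases to $G$ and $\ep_n\to0$.
Let $(g_n,N_n)_{n\ge1}$ run through all pairs in which $g\in G$, $N$ is clopen and $gN\cap N=\emptyset$.

Suppose that $\cC_{n-1}$ has been constructed, and put
\[
 U:=B_{n-1}\setminus(N_n\cap g_n^{-1}B_{n-1}).
\]
If $x\in B_{n-1}\setminus U$, then $g_nx\in U$.
So the clopen set $U$ meets every orbit, and there is a finite $E\subseteq G$ such that $Ex\cap U\ne\emptyset$ for all $x$.
Put $D:=D(\cC_{n-1})$ and $K:=E\cup D\cup K_nD$.
Choose $\ep>0$ with
\[
 \ep|E|<1,\qquad(1+|D|)\ep\le\ep_n(1-|D|\ep).
\]
Choose a clopen partition $\cP$ that refines both $\{U,X\setminus U\}$ and the floors of $\cC_{n-1}$, such that $dP$ has diameter at most $1/n$ for $d\in D$ and $P\in\cP$.
Apply Theorem~\ref{thm:one} and group the tiles by pattern.

Let $(V,S)$ be one of the resulting towers, and let $T=Sx$ be a $(K,\ep)$-invariant tile in it.
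Put $I:=\{s\in S\mid sV\subseteq B_{n-1}\}$.
For $s\in I$, let $(V_s,S_s)$ be the tower of $\cC_{n-1}$ with $sV\subseteq V_s$, and put $S':=\bigsqcup_{s\in I}S_ss$.
The tile $T$ meets $U$, since otherwise $T\subseteq E^{-1}(KT\setminus T)$ and $|T|\le\ep|E||T|$.
So $s_0V\subseteq U$ for some $s_0\in I$.
Let $\cC_n$ consist of the towers $(s_0V,S's_0^{-1})$.
The sets $sV$ $(s\in I)$, taken over all towers, partition $B_{n-1}$.
Hence $\cC_n$ partitions $X$ and satisfies (i).
Its floors have diameter at most $1/n$, and $B_n\subseteq U$.

The new tower contains the tile $T':=S'x$, which is the union of the tiles of $\cC_{n-1}$ rooted in $T$.
We have $T'\subseteq DT$ and $T\setminus T'\subseteq D(KT\setminus T)$.
Thus $|T'|\ge(1-|D|\ep)|T|$, and
\[
 |K_nT'\setminus T'|\le|KT\setminus T|+|T\setminus T'|\le(1+|D|)\ep|T|\le\ep_n|T'|.
\]
This proves \ref{m:reg}.

Let $B:=\bigcap_nB_n$.
Every neighborhood of $B$ contains some $B_n$, and so meets every orbit.
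Suppose that $x$ and $gx\ne x$ both lie in $B$.
There is an $n$ with $g_n=g$ and $x\in N_n$, and then $x\notin B_n$, a contradiction.
This proves \ref{m:basic}.

A $G$-invariant measure is clearly tail-invariant.
Conversely, let $\mu$ be a tail-invariant probability measure, let $A$ be clopen and let $g\in G$.
For large $n$ we have $g\in K_n$, and both $A$ and $g^{-1}A$ are unions of floors of $\cC_n$.
Let $T$ be a $(K_n,\ep_n)$-invariant tile in a tower $(V,S)$ of $\cC_n$.
The numbers of floors of this tower in $g^{-1}A$ and in $A$ are $|gT\cap A|$ and $|T\cap A|$.
They differ by at most $|gT\setminus T|\le\ep_n|S|$.
Multiplying by $\mu(V)$ and summing over the towers, we get $|\mu(g^{-1}A)-\mu(A)|\le\ep_n$.
This proves \ref{m:meas}.

For the converse, let an infinite countable group $G$ act on its one-point compactification, with $K_n$ increasing to $G$ and $\ep_n\to0$.
For large $n$, the isolated point $e$ is a floor of $\cC_n$.
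Its tower has only one tile.
By \ref{m:reg}, these tiles form a F\o lner sequence in $G$.
\end{proof}

\section{Tail classes and the lamplighter group}\label{sec:lamp}

\begin{rem}\label{rem:Z}
Consider a Bratteli--Vershik model of a homeomorphism $f$ whose minimal paths form a basic set $B$.
The points $f^{-1}x$ and $x$ are tail equivalent unless $x\in B$.
So every periodic orbit, and every orbit missing $B$, is a single tail class.
The aperiodic points of $B$ form a wandering set, which is null for every invariant probability measure.
Hence tail classes and orbits agree almost everywhere for all these measures.
\end{rem}

\subsection{A space of odometers}

Let $G=A\rtimes\langle t\rangle$ be the lamplighter group, where $A=\F_2[t^{\pm1}]$.
Let $\phi:G\to\Z$ be the homomorphism with kernel $A$ and $\phi(t)=1$.
A subgroup $\Lambda$ of finite index has \emph{period} $k\ge1$ if $\phi(\Lambda)=k\Z$.

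\begin{lem}\label{lem:group}
\begin{enumerate}
\item\label{g:rank} A finite-index subgroup of period $k$ maps onto $\F_2^k$.
\item\label{g:cent} The centralizer of $c\in A\setminus\{e\}$ is $A$. The centralizer of $c\notin A$ is cyclic.
\item\label{g:chain} There are normal subgroups $G=N_0\supseteq N_1\supseteq\dotsb$ with $[N_j:N_{j+1}]=2$ and $\bigcap_jN_j=\{e\}$.
\end{enumerate}
\end{lem}

\begin{proof}
In \ref{g:rank}, we have $\Lambda=(A\cap\Lambda)\rtimes\Z$, where the generator acts as $t^k$.
The module $A$ is free of rank $k$ over the principal ideal domain $\F_2[t^{\pm k}]$, and so is its finite-index submodule $A\cap\Lambda$.
Thus $\Lambda$ maps onto $(A\cap\Lambda)/(t^k-1)(A\cap\Lambda)\cong\F_2^k$.
For \ref{g:cent}, note that $t^m$ fixes no non-zero element of $A$ when $m\ne0$.
This gives the first assertion, and shows that $\phi$ is injective on the centralizer of any $c\notin A$.
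For \ref{g:chain}, refine the sequence of kernels of the maps onto the $2$-groups $(\Z/2\Z)\wr(\Z/2^m\Z)$.
\end{proof}

A \emph{chain} is a sequence of subgroups $G=\Lambda_0\supseteq\Lambda_1\supseteq\dotsb$ with $[\Lambda_i:\Lambda_{i+1}]\le2$.
Its \emph{odometer} is $\varprojlim G/\Lambda_i$, and its \emph{base point} is $(\Lambda_i)_i$.
Let $X$ be the union of all these odometers, viewed as a space of sequences $(y_i)$ of left cosets.
As $G$ is finitely generated, each coordinate has finitely many possible values.
So $X$ is a system under left multiplication.
Eventually constant chains give finite orbits.

\subsection{Construction of the exceptional measure}

\begin{proof}[Proof of Theorem~\ref{thm:lamp}]
Fix a Bratteli model of $X$.
If some finite orbit is not a single tail class, its uniform measure has the required property.
So assume that each finite orbit is a single tile at all large levels.
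We build a chain in stages.

Suppose that an initial segment ending in $\Lambda$ has been chosen.
Continue it constantly, and let $y^0$ be the base point of the resulting finite orbit.
At some level $n$, larger than the levels used before, this orbit is one marked tile $(S,gy^0)$.
Then $\Sigma:=Sg$ is a left transversal of $\Lambda$ in $G$.
For all $y$ near $y^0$, the pair $(S,gy)$ is also a marked tile of level $n$.
We pad the segment by repeating $\Lambda$ up to a large position $i$.
Then, however the chain is continued, the marked tiles of level $n$ in its odometer are exactly the pairs $(S,gy)$ with $y_i=\Lambda$.

For $\sigma\in\Sigma$, write $t\sigma=\sigma^+c(\sigma)$ with $\sigma^+\in\Sigma$ and $c(\sigma)\in\Lambda$.
Let $\nu$ be the law of $c(\sigma)$ for uniform $\sigma\in\Sigma$, and put $b:=1-\nu(e)$.
Since $t\Sigma\ne\Sigma$, we have $b>0$.
If the final odometer is free, then $t\sigma y$ lies in the tile $\Sigma y$ exactly when $c(\sigma)=e$.
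In that case $b$ is the Haar measure of the set of points $x$ such that $x$ and $tx$ lie in different tiles of level $n$.
These sets decrease with $n$.
It therefore suffices to make the final odometer free while keeping $b$ bounded away from zero.

At the next stage we choose a normal subgroup $\Lambda'$ of $\Lambda$ whose index $r$ is a power of two, and descend to it by steps of index two.
The construction above gives a transversal $\Sigma'=S'g'$.
By Definition~\ref{def:model}(i) and the description of the tiles of level $n$, we have $S'=\bigsqcup_jSg_j$ with $g^{-1}g_jg'\in\Lambda$.
That is, $\Sigma'=\Sigma T$ for a transversal $T$ of $\Lambda'$ in $\Lambda$, over which we have no control.
The new law $\nu'$ is the law of
\[
 (\tau')^{-1}c\,\tau,
\]
where $c$ has law $\nu$, the element $\tau\in T$ is uniform and independent of $c$, and $\tau'\in T$ represents $c\tau\Lambda'$.
Whatever $T$ is, the following hold.
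\begin{enumerate}[label=(\Roman*),ref=(\Roman*)]
\item\label{r:light} A part of $\nu$ whose atoms have mass at most $a$ contributes at most $ra$ to each point, including $e$.
Indeed, a point has at most $r^2$ preimages $(c,\tau)$, each of mass at most $a/r$.
\item\label{r:conj} If $c\in\Lambda'$, then $\tau'=\tau$, so the mass of $c$ passes to conjugates of $c$.
If, moreover, the centralizer of $c$ in $\Lambda$ lies in $\Lambda'$, then these $r$ conjugates are distinct, and each receives $\nu(c)/r$.
\end{enumerate}

We begin with $\Lambda=\phi^{-1}(2^{17}\Z)$ and proceed in rounds $j=0,1,2,\dotsc$, with $p:=2^{j+4}$.
At the start of round $j$, the current group $\Lambda$ lies in $N_j$ and has period at least $2p^4$.
Let $b$ denote the value at the start of the round.
The round has three stages.

First, call $c\ne e$ \emph{heavy} if $\nu(c)>b/p^4$.
There are fewer than $p^4$ heavy elements.
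By Lemma~\ref{lem:group}\ref{g:rank} and \ref{g:cent}, there is a normal subgroup $\Lambda^{(1)}$ of index $p^2$ in $\Lambda$ that contains every heavy element, and the centralizer in $\Lambda$ of every heavy element outside $A$.
Indeed, this asks us to kill fewer than $p^4$ vectors in a space of dimension at least $2p^4$.
Pass to $\Lambda^{(1)}$.
By \ref{r:light} and \ref{r:conj}, at most $b/p^2$ of new mass arrives at $e$.
The mass of the heavy elements of $A$ stays in $A$, so every atom outside $A$ now has mass at most $2b/p^2$.

Second, if $\Lambda^{(1)}$ has period $k$, pass to $\Lambda^{(2)}:=\Lambda^{(1)}\cap\phi^{-1}(pk\Z)$, which has index $p$ in it.
By \ref{r:light}, the part of the law outside $A$ contributes at most $2b/p$ to each point.
By \ref{r:conj} and Lemma~\ref{lem:group}\ref{g:cent}, the part on $A\setminus\{e\}$ contributes at most $b/p$ to each point, and nothing to $e$.
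So at most $2b/p$ of new mass arrives at $e$, and all other atoms now have mass at most $3b/p$.

Third, pass to $\Lambda^{(2)}\cap N_{j+1}$, which has index at most two in $\Lambda^{(2)}$.
By \ref{r:light}, at most $6b/p$ of new mass arrives at $e$.

The group now lies in $N_{j+1}$ and has period at least $2p^5\ge2(2p)^4$, so the next round can begin.
The new value of $b$ is at least $(1-9/p)b$.
Since $\prod_{j\ge0}(1-9\cdot2^{-j-4})>0$, the values of $b$ stay bounded away from zero.
Every stabilizer in the final odometer lies in all the normal subgroups $N_j$, so the odometer is free.
For its Haar measure, the points $x$ that are not tail equivalent to $tx$ form a set of positive measure.
\end{proof}

Our construction gives no control over the geometry of the shapes, and we leave the following open.

\medskip
\noindent\textbf{Question.}
If $G$ is finitely generated, can the shapes in Theorem~\ref{thm:main} be chosen to be connected in a given Cayley graph of $G$, as they can for $\Z$ with its standard generator?

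\end{document}
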